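\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Hecke}{C_{r,q}^{\ast}(W)}

\begin{document}

\title[Simplicity of right-angled Hecke C$^{\ast}$-algebras: a short proof]
{A short proof of the simplicity criterion for right-angled Hecke C$^{\ast}$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klisse determined the multi-parameters for which the Hecke C$^{\ast}$-algebra of an irreducible right-angled Coxeter system is simple. We give a short, self-contained proof of his theorem. It rests on one averaging inequality of Powers type, applied once on each side of the regular representation, and needs neither boundaries nor crossed products.
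\end{abstract}


\maketitle


\section*{Introduction}

To a Coxeter system $(W,S)$ and a tuple $q=(q_s)_{s\in S}$ of positive parameters one attaches the Iwahori--Hecke algebra $\mathbb{C}_q[W]$, which for $q=1$ is the group algebra of $W$. Its regular representation on $\ell^2(W)$ generates a C$^{\ast}$-algebra $\Hecke$ and a von Neumann algebra $\mathcal{N}_q(W)$. The latter is a basic tool in the weighted $L^2$-cohomology of Coxeter groups and buildings (see \cite{DDJO}, \cite{Davis}).

For right-angled systems the structure of both completions is governed by the growth series of $W$. The center of $\mathcal{N}_q(W)$ was computed by Garncarek \cite{Gar} for a single parameter and by Raum and Skalski \cite{RS} in general. On the C$^{\ast}$-algebraic side, free products of finite right-angled Coxeter groups are covered by a theorem of Dykema \cite{Dykema}, and Caspers, Klisse and Larsen \cite{CKL} obtained simplicity for parameters near $1$ by averaging. The complete answer is due to Klisse \cite{Klisse}.

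Klisse's proof embeds $\Hecke$ into the reduced crossed product of a boundary action of $W$. The embedding and the simplicity of the crossed product both come from \cite{KlisseBoundary}. A state that annihilates a given proper ideal is then deformed, in two successive limits, into one that annihilates the ideal it generates in the crossed product. The later extension to graph products \cite{KlisseGraph} also passes through a simple ambient C$^{\ast}$-algebra. For $W=(\mathbb{Z}/2\mathbb{Z})^{\ast n}$ with $n\geq3$, Klisse and Pagliero \cite{KP} have recently strengthened simplicity to complete selflessness.

In this note we prove Klisse's theorem directly. Besides the definition of the Hecke algebra and basic C$^{\ast}$-algebra theory, we only use Tits' solution of the word problem. Let $\mathcal{R}$ be the set of tuples $z$ at which the growth series $\sum_{\bw\in W}z_{\bw}$ converges, and let $\overline{\mathcal{R}'}$ be the closure in $\mathbb{R}_{>0}^S$ of
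\[
\mathcal{R}':=\{(z_s^{\epsilon_s})_{s\in S}\mid z\in\mathcal{R}\cap\mathbb{R}_{>0}^S,\ \epsilon\in\{-1,1\}^S\}.
\]
The main theorem of \cite{Klisse} is the equivalence of (1) and (3) below.

\begin{theorem*}
Suppose that $(W,S)$ is right-angled, irreducible and of finite rank. For $q\in\mathbb{R}_{>0}^S$ and $\rho_s:=\min\{q_s,q_s^{-1}\}$ the following are equivalent:
\begin{enumerate}
\item $\Hecke$ is simple;
\item $\Hecke$ has no character;
\item $q\notin\overline{\mathcal{R}'}$;
\item $\sup_n\sum_{|\bw|=n}\rho_{\bw}=\infty$.
\end{enumerate}
\end{theorem*}

The infinite rank statement of \cite{Klisse} follows at once.

\begin{corollary*}
Suppose that $(W,S)$ is right-angled, irreducible and of infinite rank, and let $q\in\mathbb{R}_{>0}^S$. Then $\Hecke$ is simple exactly when $C_{r,q_U}^{\ast}(W_U)$ is simple for some non-empty finite $U\subseteq S$.
\end{corollary*}

The substance of the theorem is that (4) implies (1). Write $P_{\bw}$ for the projection onto the closed span of the elements that start with $\bw$. If $F\subseteq W$ consists of elements of equal length whose only possible last letter is $s$, then
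\[
\sum_{\bw\in F}T_{\bw}(1-P_s)T_{\bw}^{\ast}\leq1,
\qquad\text{whereas}\qquad
\sum_{\bw\in F}T_{\bw}T_{\bw}^{\ast}\geq\sum_{\bw\in F}\rho_{\bw}.
\]
Under (4) the last sum can be made arbitrarily large. After normalization, this gives an average which pushes all of $\ell^2(W)$ almost into the span of the words with a prescribed beginning. Applied on the right, the average shows that an element $x\neq0$ almost attains its norm on words with a prescribed ending. This produces a multiple $xy$ which is bounded below on the range of some $P_{\bh}$. Applied on the left, the average turns $(xy)^{\ast}xy$ into an invertible element.

Several ingredients are borrowed. Averaging to an invertible element is Powers' method \cite{Powers}. The identity $T_{\bw}(1-P_s)T_{\bw}^{\ast}=P_{\bw}$ and the bound $T_{\bw}T_{\bw}^{\ast}\geq\rho_{\bw}$ already drive \cite[Proposition 4.2]{Klisse}, where they are applied to one element $\bw$ at a time. Paths covering the Coxeter diagram serve a similar purpose in \cite[Lemma 2.8]{Klisse} as they do here. Pyramids come from Viennot's theory of heaps \cite{Viennot}, and the non-periodic word in Lemma \ref{separation} is a device familiar from Cuntz's work \cite{Cuntz}. The construction of characters is known. Our contribution is the summation over $F$ and its use on both sides, which together replace the boundary theory. All ingredients just listed are proved below in the form in which we use them.\\

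\noindent\emph{Structure.} Section \ref{prelim} fixes notation. Section \ref{projections} contains three lemmas on reduced words, the averaging inequality and an orthogonality statement. Characters are constructed in Section \ref{characters}, and the theorem and its corollary are proved in Section \ref{simplicity}.


\section{Preliminaries and notation}\label{prelim}

\subsection{General notation}

Ideals of C$^{\ast}$-algebras are closed and two-sided. A \emph{character} is a unital multiplicative linear functional. We write $e$ for the identity of $W$ and $(\delta_{\bw})_{\bw\in W}$ for the standard basis of $\ell^2(W)$.

\subsection{Coxeter groups}

Throughout, $(W,S)$ is a \emph{right-angled Coxeter system} with $S\neq\emptyset$. Thus $W$ has generating set $S$ and defining relations $(st)^{m_{st}}=e$ for $m_{st}<\infty$, where $m_{ss}=1$ and $m_{st}=m_{ts}\in\{2,\infty\}$ for $s\neq t$. The \emph{rank} is $\#S$. We call $s$ and $t$ \emph{neighbors} if $m_{st}=\infty$. The resulting graph on $S$ is the \emph{Coxeter diagram}, and the system is \emph{irreducible} if this graph is connected. For $U\subseteq S$, the subgroup generated by $U$ is denoted by $W_U$.

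Let $|\cdot|$ be the word length. A product $\bv\bw$ is \emph{reduced} if $|\bv\bw|=|\bv|+|\bw|$. In that case we say that $\bv\bw$ \emph{starts with} $\bv$ and \emph{ends with} $\bw$. A \emph{swap} in a word exchanges two consecutive letters $s,t$ with $m_{st}=2$. Tits' theorem \cite[Theorem 3.4.2]{Davis} takes the following form in the right-angled case:
\begin{itemize}
\item a word is reduced if and only if no sequence of swaps makes two equal letters consecutive;
\item any two reduced words for the same element are related by swaps.
\end{itemize}
Swaps preserve the relative order of two letters $s,t$ with $m_{st}\neq2$. This gives the following rules.
\begin{itemize}
\item[(R1)] An element with reduced word $s_1\cdots s_n$ ends with $t\in S$ if and only if there is an $i$ with $s_i=t$ and $m_{s_is_k}=2$ for all $k>i$. The mirror statement holds for starting with $t$. In particular, no element ends with both of two neighbors, and none starts with both.
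\item[(R2)] A product $\bv\bw$ is reduced if and only if there is no $t\in S$ such that $\bv$ ends with $t$ and $\bw$ starts with $t$.
\end{itemize}
For a tuple $z\in\mathbb{C}^S$ and a reduced word $\bw=s_1\cdots s_n$, the number $z_{\bw}:=z_{s_1}\cdots z_{s_n}$ depends only on $\bw$.

\subsection{Multi-parameter Hecke algebras}

Distinct generators have distinct images in the abelianization of $W$, so they are not conjugate. Hence the admissible multi-parameters are all $q\in\mathbb{R}_{>0}^S$. Fix one and put $p_s:=q_s^{1/2}-q_s^{-1/2}$. The \emph{Hecke algebra} $\mathbb{C}_q[W]$ (see \cite[Chapter 19]{Davis}; we normalize as in \cite{Klisse}) is the $\ast$-algebra with basis $(T_{\bw})_{\bw\in W}$, unit $T_e$, involution $T_{\bw}^{\ast}=T_{\bw^{-1}}$ and
\begin{equation}\label{mult}
T_sT_{\bw}=\begin{cases}
T_{s\bw}+p_sT_{\bw} & \text{if $\bw$ starts with $s$,}\\
T_{s\bw} & \text{otherwise.}
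\end{cases}
\end{equation}
Identifying $T_{\bw}$ with $\delta_{\bw}$, we let $\mathbb{C}_q[W]$ act on $\ell^2(W)$ by left multiplication. Its norm closure is the \emph{Hecke C$^{\ast}$-algebra} $\Hecke$. By \eqref{mult},
\begin{equation}\label{reduced}
T_{\bv}\delta_{\bw}=\delta_{\bv\bw}\qquad\text{whenever the product $\bv\bw$ is reduced.}
\end{equation}

The space $\ell^2(W)$ is the orthogonal sum of the planes with bases $(\delta_{\bw},\delta_{s\bw})$, where $\bw$ does not start with $s$. On each of them $T_s$ has the matrix
\begin{equation}\label{matrix}
\begin{pmatrix}0&1\\1&p_s\end{pmatrix},
\end{equation}
whose eigenvalues are $q_s^{1/2}$ and $-q_s^{-1/2}$. Therefore $T_s^2\geq\rho_s:=\min\{q_s,q_s^{-1}\}$, and induction on the word length gives
\begin{equation}\label{lower}
T_{\bw}T_{\bw}^{\ast}\geq\rho_{\bw}\qquad\text{and}\qquad T_{\bw}^{\ast}T_{\bw}\geq\rho_{\bw}\qquad(\bw\in W).
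\end{equation}

Let $J$ be the self-adjoint unitary with $J\delta_{\bw}=\delta_{\bw^{-1}}$. The structure constants in \eqref{mult} are real, so the linear map $T_{\bw}\mapsto T_{\bw^{-1}}$ is an anti-automorphism and $JT_sJ$ is right multiplication by $T_s$. Consequently $J\Hecke J$ commutes with $\Hecke$.


\section{The projections $P_{\bw}$}\label{projections}

For $\bw\in W$ let $P_{\bw}$ be the orthogonal projection onto the closed span of those $\delta_{\bv}$ for which $\bv$ starts with $\bw$. In this section $(W,S)$ is irreducible and $3\leq\#S<\infty$.

\subsection{Paths and pyramids}

\begin{definition}
A \emph{path} is a non-empty word in which consecutive letters are neighbors. It is \emph{covering} if it contains every generator. For $s\in S$ let $\Pi_s$ be the set of elements which end with $s$ and with no other generator. We call them \emph{pyramids}.
\end{definition}

A path admits no swap. It is therefore reduced, it starts with only one generator and it ends with only one generator. By irreducibility there are covering paths with any prescribed first and last letters.

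\begin{lemma}\label{covering}
Let $\bc$ be a covering path from $t$ to $s$. If $\bw$ does not end with $t$, then the product $\bw\bc$ is reduced and lies in $\Pi_s$.
\end{lemma}

\begin{proof}
The product is reduced by (R2). Every letter of $\bw$ has a neighbor in $\bc$, and every letter of $\bc$ except the last is followed by a neighbor. Now apply (R1).
\end{proof}

\begin{lemma}\label{tail}
If $\bw$ ends with a path $s_1\cdots s_n$, where $n\geq2$, then $t\bw$ ends with $s_2\cdots s_n$ for every $t\in S$.
\end{lemma}

\begin{proof}
Take a reduced word for $\bw$ with final segment $s_1\cdots s_n$. A reduced word for $t\bw$ is obtained either by prefixing $t$ or, by (R1), by deleting a letter which has no neighbor to its left. The deleted letter cannot be one of the last $n-1$.
\end{proof}

\begin{lemma}\label{pyramids}
Let $\bv,\bw\in\Pi_s$ be distinct, with $|\bv|\leq|\bw|$ and $P_{\bv}P_{\bw}\neq0$. If $\bw=s_1\cdots s_n$ is a reduced word, then $s_j=s$ for some $j$ with $|\bv|\leq j<n$. In particular $|\bv|<|\bw|$.
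\end{lemma}

\begin{proof}
Some element starts with both $\bv$ and $\bw$. Choose a reduced word $s_1\cdots s_n\cdots s_m$ for it that extends the given one. Swaps turn it into a word whose first $|\bv|$ letters represent $\bv$. Let $D\subseteq\{1,\dots,m\}$ be the set of original positions of these letters. Then the subword on $D$ is a reduced word for $\bv$, and
\begin{equation}\label{closed}
k\in D,\quad i<k,\quad m_{s_is_k}\neq2\qquad\Longrightarrow\qquad i\in D.
\end{equation}
Put $j:=\max D\geq|\bv|$. As $\bv$ ends with $s_j$ and $\bw$ ends with $s_n$, we have $s_j=s_n=s$.

Suppose that $j\geq n$. Then $n\in D$ by \eqref{closed}. For each $i<n$ there is a $k$ with $i<k\leq n$ and $m_{s_is_k}\neq2$, since otherwise $\bw$ would end with $s_i\neq s$. Descending induction with \eqref{closed} now gives $\{1,\dots,n\}\subseteq D$. Since $\#D\leq n$, this forces $\bv=\bw$, a contradiction.
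\end{proof}

\subsection{Averaging}

The growth condition
\begin{equation}\label{growth}
\sup_n\sum_{|\bw|=n}\rho_{\bw}=\infty
\end{equation}
enters through the following proposition.

\begin{proposition}\label{averaging}
Assume \eqref{growth}. For every path $\bg$ and every $\varepsilon>0$ there are $a_1,\dots,a_k\in\Hecke$ with
\[
\sum_{i=1}^k a_i^{\ast}a_i=1\qquad\text{and}\qquad\sum_{i=1}^k a_i^{\ast}(1-P_{\bg})a_i\leq\varepsilon^2.
\]
\end{proposition}

\begin{proof}
Let $s$ be a neighbor of the last letter of $\bg$, and let $\bc$ be a covering path from some $t\in S$ to $s$. Denote by $B_n$ the set of elements of length $n$ which do not end with $t$, and put $\beta_n:=\sum_{\bw\in B_n}\rho_{\bw}$. Since $\sum_{|\bw|=n}\rho_{\bw}=\beta_n+\rho_t\beta_{n-1}$ for $n\geq1$, the sequence $(\beta_n)$ is unbounded. By Lemma \ref{covering}, the set $F:=B_n\bc$ consists of elements of $\Pi_s$ of equal length, and $\sum_{\bw\in F}\rho_{\bw}=\rho_{\bc}\beta_n$.

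Let $\bw\in F$. By (R2), the product $\bw\bu$ is reduced exactly when $\bu$ does not start with $s$. So \eqref{reduced} gives $T_{\bw}(1-P_s)T_{\bw}^{\ast}=P_{\bw}$. These projections are pairwise orthogonal by Lemma \ref{pyramids}, whence
\begin{equation}\label{first}
\sum_{\bw\in F}T_{\bw}(1-P_s)T_{\bw}^{\ast}\leq1.
\end{equation}
If $\bu$ starts with $s$, then $\bg\bu$ is reduced by (R1) and (R2). Hence $(1-P_{\bg})T_{\bg}P_s=0$, and so
\begin{equation}\label{second}
T_{\bg}^{\ast}(1-P_{\bg})T_{\bg}\leq\|T_{\bg}\|^2(1-P_s).
\end{equation}
By \eqref{lower}, the element $d:=\sum_{\bw\in F}T_{\bw}T_{\bg}^{\ast}T_{\bg}T_{\bw}^{\ast}$ satisfies $d\geq\rho_{\bg}\rho_{\bc}\beta_n>0$. Define $a_{\bw}:=T_{\bg}T_{\bw}^{\ast}d^{-1/2}$ for $\bw\in F$. Then $\sum_{\bw\in F}a_{\bw}^{\ast}a_{\bw}=1$, while \eqref{first} and \eqref{second} yield
\[
\sum_{\bw\in F}a_{\bw}^{\ast}(1-P_{\bg})a_{\bw}\leq\|T_{\bg}\|^2d^{-1}\leq\frac{\|T_{\bg}\|^2}{\rho_{\bg}\rho_{\bc}\beta_n}.
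\]
For a suitable $n$ this is at most $\varepsilon^2$.
\end{proof}

\begin{corollary}\label{twosides}
Assume \eqref{growth}. Let $\bg$ be a path and $x\in\Hecke$.
\begin{enumerate}
\item If there is a $\gamma>0$ with $\|x\xi\|\geq\gamma\|\xi\|$ for all $\xi\in P_{\bg}\ell^2(W)$, then $x$ lies in no proper ideal of $\Hecke$.
\item The equality $\|xJP_{\bg}J\|=\|x\|$ holds.
\end{enumerate}
\end{corollary}

\begin{proof}
Given $\varepsilon>0$, take $a_1,\dots,a_k$ as in Proposition \ref{averaging}. Then $V\xi:=(a_1\xi,\dots,a_k\xi)$ defines an isometry $V\colon\ell^2(W)\to\ell^2(W)^k$ with $\|(1-P_{\bg})V\|\leq\varepsilon$. Here and below, operators on $\ell^2(W)$ act diagonally on $\ell^2(W)^k$.

\emph{(1)}: Every unit vector $\xi\in\ell^2(W)$ satisfies
\[
\|xV\xi\|\geq\gamma\|P_{\bg}V\xi\|-\|x\|\,\|(1-P_{\bg})V\xi\|\geq\gamma(1-\varepsilon)-\varepsilon\|x\|.
\]
For small $\varepsilon$ the right-hand side is positive. Then $(xV)^{\ast}xV=\sum_i a_i^{\ast}x^{\ast}xa_i$ is an invertible element of the ideal generated by $x$.

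\emph{(2)}: The isometry $V':=JVJ$ has entries $Ja_iJ$, so $V'x=xV'$. Moreover $\|(1-JP_{\bg}J)V'\|\leq\varepsilon$. Thus
\[
\|x\|=\|V'x\|=\|xV'\|\leq\|xJP_{\bg}J\|+\varepsilon\|x\|,
\]
and $\varepsilon$ was arbitrary.
\end{proof}

\subsection{Orthogonal translates}

The next lemma holds for every $q$. It converts $\ell^2$-norms into lower bounds of the kind required in Corollary \ref{twosides} (1).

\begin{lemma}\label{separation}
Let $t\in S$ and let $E\subseteq W$ be a finite set of elements which do not end with $t$. Then there is a path $\bh$ such that
\[
\|z\xi\|=\|z\delta_e\|\,\|\xi\|\qquad\text{for all $z\in\operatorname{Span}\{T_{\bw}\mid\bw\in E\}$ and $\xi\in P_{\bh}\ell^2(W)$.}
\]
\end{lemma}

\begin{proof}
The diagram is connected and has at least three vertices, so some $s\in S$ has two distinct neighbors $s'$ and $s''$. Take a covering path $\bc$ from $t$ to $s$ and an integer $n\geq1$ with $n\geq|\bw|$ for all $\bw\in E$. Then
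\[
\bh:=\bc\,(s's)^n s''
\]
is a covering path from $t$ to $s''$.

Let $\bw\in E$. By Lemma \ref{covering}, the product $\bw\bh$ is reduced and lies in $\Pi_{s''}$. If $\bh\bu$ is reduced, then $\bu$ does not start with $s''$, so $|\bw\bh\bu|=|\bw|+|\bh|+|\bu|$ by (R2). In view of \eqref{reduced}, $T_{\bw}$ therefore maps the range of $P_{\bh}$ isometrically into the range of $P_{\bw\bh}$.

It remains to see that $P_{\bv\bh}P_{\bw\bh}=0$ for distinct $\bv,\bw\in E$, say with $|\bv|\leq|\bw|$. Otherwise Lemma \ref{pyramids} provides a letter $s''$ in the reduced word $\bw\bc\,(s's)^ns''$ at a position $j\geq|\bv\bh|$ which is not the last one. As $|\bv\bh|>|\bc|+n\geq|\bw\bc|$, this position lies in the block $(s's)^n$. But that block does not contain $s''$.
\end{proof}


\section{Characters on Hecke C$^{\ast}$-algebras}\label{characters}

For completeness we include the easy half of the theorem. The vectors below are the Hecke eigenvectors of \cite{DDJO}, \cite{Gar} and \cite[Proposition 2.2]{RS}, and the passage to the closure goes back to \cite[Lemma 5.3]{CKL}.

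\begin{proposition}\label{character}
If $(W,S)$ has finite rank and $q\in\overline{\mathcal{R}'}$, then $\Hecke$ has a character.
\end{proposition}

\begin{proof}
The set $\{-1,1\}^S$ is finite. Hence there are one $\epsilon\in\{-1,1\}^S$ and a sequence $z^{(k)}\in\mathcal{R}\cap\mathbb{R}_{>0}^S$ with $z_s^{(k)}\to q_s^{\epsilon_s}$ for all $s\in S$. The numbers $\mu_s^{(k)}:=\epsilon_s(z_s^{(k)})^{1/2}$ converge to $\mu_s:=\epsilon_sq_s^{\epsilon_s/2}$, which satisfies $\mu_s^2=1+p_s\mu_s$. Since $z^{(k)}\in\mathcal{R}$, the sum $\sum_{\bw\in W}\mu_{\bw}^{(k)}\delta_{\bw}$ is a non-zero vector in $\ell^2(W)$. Let $\eta_k$ be its normalization.

In each of the planes used in \eqref{matrix}, the component of $\eta_k$ is a multiple of $(1,\mu_s^{(k)})$. Therefore
\[
\|(T_s-\mu_s^{(k)})\eta_k\|\leq\bigl|1+p_s\mu_s^{(k)}-(\mu_s^{(k)})^2\bigr|\longrightarrow0.
\]
Any weak-$\ast$ cluster point $\chi$ of the vector states of the $\eta_k$ thus satisfies $\chi(xT_s)=\mu_s\chi(x)$ for all $x\in\Hecke$ and $s\in S$. The $T_s$ generate $\Hecke$, so $\chi$ is a character.
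\end{proof}


\section{Simplicity of right-angled Hecke C$^{\ast}$-algebras}\label{simplicity}

\begin{theorem}\label{main}
Suppose that $(W,S)$ is right-angled, irreducible and of finite rank. For $q\in\mathbb{R}_{>0}^S$ the following are equivalent:
\begin{enumerate}
\item $\Hecke$ is simple;
\item $\Hecke$ has no character;
\item $q\notin\overline{\mathcal{R}'}$;
\item the growth condition \eqref{growth} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Hecke\neq\mathbb{C}$, (1) implies (2). By Proposition \ref{character}, (2) implies (3).

\emph{(3) $\Rightarrow$ (4)}: If \eqref{growth} fails, then $\lambda\rho\in\mathcal{R}$ for all $0<\lambda<1$. Choose signs with $\rho_s^{\epsilon_s}=q_s$. The tuples $((\lambda\rho_s)^{\epsilon_s})_{s\in S}$ lie in $\mathcal{R}'$ and tend to $q$ as $\lambda\to1$, so $q\in\overline{\mathcal{R}'}$.

\emph{(4) $\Rightarrow$ (1)}: If $\#S\leq2$, there are at most two elements of each length, and \eqref{growth} fails because $\rho_{\bw}\leq1$. So $\#S\geq3$ and Section \ref{projections} applies.

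Let $x$ be a non-zero element of an ideal $I$. Choose $x_0\in\mathbb{C}_q[W]$ with $\|x-x_0\|<\|x_0\|$, and choose $N$ such that $x_0$ is a linear combination of operators $T_{\bv}$ with $|\bv|\leq N$. Fix a path $\bg$ of length $N+1$. Let $s$ be its first letter and let $t$ be a neighbor of $s$.

The range of $JP_{\bg}J$ is the closed span of the $\delta_{\bw}$ for which $\bw$ ends with the reversed path $\bg^{-1}$. By Corollary \ref{twosides} (2), we have $\|x_0JP_{\bg}J\|>\|x-x_0\|$. Hence there is a finite linear combination $y$ of operators $T_{\bw}$, with every $\bw$ ending with $\bg^{-1}$, such that
\[
\|y\delta_e\|=1\qquad\text{and}\qquad\gamma:=\|x_0y\delta_e\|-\|x-x_0\|>0.
\]
Applying \eqref{mult} and Lemma \ref{tail} at most $N$ times, we see that $x_0y$ involves only operators $T_{\bw}$ for which $\bw$ ends with $s$. The same is true of $y$. By (R1), none of these finitely many elements $\bw$ ends with $t$. So Lemma \ref{separation} yields a path $\bh$ such that all $\xi\in P_{\bh}\ell^2(W)$ satisfy $\|y\xi\|=\|\xi\|$ and $\|x_0y\xi\|=\|x_0y\delta_e\|\,\|\xi\|$. For these vectors,
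\[
\|xy\xi\|\geq\|x_0y\xi\|-\|x-x_0\|\,\|y\xi\|=\gamma\|\xi\|.
\]
Since $xy\in I$, Corollary \ref{twosides} (1) shows that $I=\Hecke$.
\end{proof}

\begin{corollary}
Suppose that $(W,S)$ is right-angled, irreducible and of infinite rank, and let $q\in\mathbb{R}_{>0}^S$. Then $\Hecke$ is simple exactly when $A_U:=C_{r,q_U}^{\ast}(W_U)$, where $q_U:=(q_s)_{s\in U}$, is simple for some non-empty finite $U\subseteq S$.
\end{corollary}

\begin{proof}
A shortest element $\bu$ of a coset $W_U\bu$ starts with no letter of $U$, so by (R2) all products $\bw\bu$ with $\bw\in W_U$ are reduced. It follows that the $T_s$ with $s\in U$ act on $\ell^2(W_U\bu)$ as they do on $\ell^2(W_U)$. Thus $A_U$ is a unital C$^{\ast}$-subalgebra of $\Hecke$. Let $\mathcal{U}$ be the family of finite connected subsets of the diagram. Every finite subset of $S$ lies in a member of $\mathcal{U}$, so the $A_{U'}$ with $U'\in\mathcal{U}$ form a directed family with dense union.

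If $A_U$ is simple, then it has no character, and neither does $A_{U'}$ for $U\subseteq U'\in\mathcal{U}$. These $A_{U'}$ are simple by Theorem \ref{main}. The quotient map by a proper ideal of $\Hecke$ is then isometric on each of them, and hence on $\Hecke$.

If no $A_U$ is simple, Theorem \ref{main} provides a character of $A_{U'}$ for every $U'\in\mathcal{U}$. Extend each to a state on $\Hecke$. A weak-$\ast$ cluster point of this net is a character, so $\Hecke$ is not simple.
\end{proof}


\end{document}
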